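\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ab}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
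\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title{Affinizations of Kac-Moody Algebras and Sheaves of Any Rank on Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every smooth projective surface and every rank $r$, Hecke correspondences along smooth curves are shown to act on the homology of the stack of torsion free sheaves as traces of lattice vertex operators along an $r$-sheeted cover. The curves orthogonal to the canonical class give a Frenkel-Kac construction at level $r$. For any configuration of $-2$ curves, the affinization of the associated Kac-Moody algebra acts at level $r$ on the homology and Chow groups of all moduli spaces closed under these correspondences, however singular. This extends a theorem of DeHority on rank 1 sheaves on certain K3 surfaces, and corrects the presentation of the Lie algebra in that theorem.
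\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the homology of the moduli of torsion free sheaves on a smooth complex projective surface $S$ as a module over the Lie algebra generated by modifications along curves. The starting point is the action of a Heisenberg algebra on the homology of the Hilbert schemes $S^{[n]}$ \cite{Gro,Nak99}. After summing over first Chern classes, the vertex operators of Frenkel and Kac \cite{FK} act on the homology of the moduli spaces of rank 1 sheaves. DeHority \cite{DeH} studied these operators for K3 surfaces on which
\begin{itemize}
\item the $-2$ curves generate $\NS(S)$, and
\item distinct $-2$ curves have intersection number $0$ or $1$.
\end{itemize}
His main theorem realizes the vertex operators of the $-2$ curves by Hecke correspondences conjugated by flops. It thereby gives a geometric level 1 action of an affinization of a Lorentzian Kac-Moody algebra.

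We remove the K3 hypothesis, both hypotheses on the curves, and the restriction to rank 1. No flops are needed. Let $\mf M$ be the stack of torsion free sheaves of rank $r\ge1$ on $S$, and let $\HH=H_*(\mf M,\Q)$. For a smooth curve $C\subset S$ of genus $g$, let $P_{C,k}(z)$ be the generating series of the correspondences
\[
\{\E(-C)\subset\E'\subset\E \mid \E/\E' \text{ has rank } k \text{ on } C\}.
\]
The operators of interest are
\begin{equation}\label{eq:EF}
F_C(z)=P_{C,0}(z)^{-1}P_{C,1}(z),\qquad
E_C(z)=(-1)^{(r-1)(g-1)}P_{C,r-1}(z)P_{C,r}(z)^{-1}.
\end{equation}

The first result, proven as Theorem \ref{thm:vertex} and Corollary \ref{cor:local}, computes them. The space $\HH$ embeds in a module for lattice vertex operators $y_D(u)$, $D\in\NS(S)$. There is a series $X(u)$ commuting with all of them such that $z=X(u)$ is an $r$-sheeted cover of the $z$-line. Write $\Tr$ for the sum over its sheets, $h=X'/X$, and $K=K_S$.

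\begin{thm}
For all $S$, $r$ and $C$ we have
\[
E_C(z)=\Tr\big(y_C\,h^{g-1}b_-^{K\cdot C}\big),\qquad
F_C(z)=\Tr\big(y_{-C}\,h^{g-1}b_+^{K\cdot C}\big),
\]
where $b_\pm$ are explicit series such that $hb_+b_-$ is the different of the cover. Up to signs, the fields $E_C,F_C$ of all smooth curves are mutually local.
\end{thm}

The following is Theorem \ref{thm:main}, the main result. An open substack of $\mf M$ is \emph{closed along} $C$ if, whenever $\E(-C)\subset\E'\subset\E$, it contains both or neither of $\E$ and $\E'$.

\begin{thm}
Let $S$ be any smooth projective surface and let $r\ge1$.
\begin{enumerate}[(i)]
\item Consider the Lie algebra generated by the Fourier coefficients of the Heisenberg fields of $\NS(S)$ and of the vertex operators $Y(e^{\pm C},z)$, for all smooth curves with $K\cdot C=0$. It acts on $\HH$ at level $r$ by Hecke correspondences.
\item For any set of $-2$ curves, the same correspondences give an integrable level $r$ action of the affinized Kac-Moody algebra on the homology of every open substack closed along these curves. For moduli spaces of stable sheaves the action also exists on Borel-Moore homology and Chow groups.
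\item For $r=1$ these are the Frenkel-Kac operators built from Nakajima's operators.
\end{enumerate}
\end{thm}

On a K3, abelian, Enriques or bielliptic surface, part (i) covers every smooth curve. Neither the condition $K\cdot C=0$ in (i) nor closedness in (ii) can be dropped in general; see Examples \ref{eg:K} and \ref{eg:H}.

The affinization in (ii) is the one of Moody, Rao and Yokonuma \cite{MRY}. In \cite{DeH} the algebra is presented as its quotient $\mf g[t^{\pm1}]\oplus\Q\mathbf c\oplus\Q d$. Proposition \ref{prop:loop} shows that the vertex operators satisfy the relations of this quotient only when $\mf g$ is of finite type, so the larger algebra is needed in \cite{DeH} as well.

A consequence is the following statement about Betti numbers, which is Corollary \ref{cor:stable}. It requires no smoothness of the moduli spaces, and applies for instance to surfaces of general type.

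\begin{cor}
Let $S$ be the minimal resolution of a projective surface with rational double points, and $H$ the pullback of an ample divisor. Let $\mf g$ be the simple Lie algebra of one of the double points. The homology of the moduli spaces of $\mu_H$-stable sheaves of rank $r$ and degree prime to $r$ is a direct sum of integrable highest weight $\hat{\mf g}$-modules of level $r$.
\end{cor}

A level $r$ action by modifications along curves was announced by Grojnowski \cite{Gro}, who treated rank 1 and the Heisenberg algebra. The use of parabolic sheaves was proposed by Nakajima \cite{Nak96}, and there is an analogue for functions over finite fields \cite{GKV}. Nakajima's theorem \cite{Nak98} concerns quiver varieties. Yoshioka \cite{Yos} constructed Kac-Moody actions on certain smooth moduli spaces of sheaves. DeHority \cite{DeH2} treats rank 1 sheaves on certain elliptic surfaces, and Jiang, Li and Zhao \cite{JLZ} obtain the basic representation of $\widehat{\mf{gl}}_r$ from a $-1$ curve. Closest to the present work is \cite{DPSSV}, which identifies the Hall algebra of sheaves supported on an ADE configuration with one half of an affine Yangian. The factorization $P_{C,1}=P_{C,0}F_C$ corresponds to a formula found there for $T^*\mathbb P^1$.

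Several of the methods are borrowed. The vertex operators are those of Joyce \cite{Joy}, and Hecke operators are computed on tautological classes as in \cite{MMSV}. Section \ref{sec:quot} adapts Marian and Oprea's proof \cite{MO} of the Vafa-Intriligator formula. The operator-valued coordinate $X$ is the device of \cite{DDF}, and for $X=u^r$ the trace is the construction of permutation twisted modules in \cite{BDM}. The reduction to a quiver variety near a $-2$ curve follows the idea of \cite{DeH}.

The paper is arranged in three further sections. Section \ref{sec:VOA} defines the operators and Lie algebras. Section \ref{sec:quot} evaluates integrals over Quot schemes and deduces the vertex operator formula. Section \ref{sec:action} proves the relations and the main theorem.

\section{Lattice VOAs and homology}\label{sec:VOA}

Homology and Chow groups have rational coefficients. Curves $\iota:C\hookrightarrow S$ are smooth and connected, and a $-2$ curve is a rational one with $C^2=-2$. We put $\ab D{D'}=-D\cdot D'$. The stack $\mf M$ is the disjoint union of stacks $\mf M_\alpha$ indexed by $\alpha=(c_1,\chi)\in\NS(S)\times\Z$.

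\paragraph{Hecke operators}
Let $\E$ be a family of torsion free sheaves over a base $B$. Its restriction $\G$ to $B\times C$ is flat over $B$. Let $p:\Quot_{k,n}(\G)\to B$ parametrize sequences $0\to\K\to\G\to\cQ\to0$ with $\cQ$ of rank $k$ and Euler characteristic $n$. This is the base change of a projective morphism of smooth stacks, with target the stack $\Coh_r(C)$. Hence there is a virtual pullback $p^!$ on homology, Borel-Moore homology and Chow groups. The tangent complex is $\RHom(\K,\cQ)$, of rank
\begin{equation}\label{eq:vdim}
rn-k\,c_1\cdot C+k^2(g-1).
\end{equation}
Let $q$ send a quotient to $\ker(\E\to\iota_*\cQ)$. For $B=\mf M$ this map is also proper. Define
\[
P_{C,k,n}=q_*p^!,\qquad P_{C,k}(z)=\sum_n\big((-1)^{k-1}z\big)^nP_{C,k,n}.
\]
By \eqref{eq:vdim} these series take values in Laurent series. We have $P_{C,0}=1+O(z)$. The top coefficient of $P_{C,r}$ is, up to sign, the twist $T_C:\E\mapsto\E(-C)$, and the other coefficients lower the degree. So \eqref{eq:EF} makes sense. We write $E_C(z)=\sum E_{C,n}z^{-n}$ and $F_C(z)=\sum F_{C,n}z^{-n}$. These coefficients change $\alpha$ by $(C,n)$ and $(-C,n)$.

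\paragraph{Lie algebras}
The lattice $L=K^\perp\subset\NS(S)$ is even. Choose a bimultiplicative $\epsilon:\NS(S)^2\to\{\pm1\}$ with $\epsilon(D,D')\epsilon(D',D)=(-1)^{D\cdot D'}$ on $L$. Let $\epsilon_D$ act on classes of type $\alpha$ by $\epsilon(D,c_1)$. Let $V_L$ be the lattice vertex algebra formed from the Fock space of $\NS(S)_\Q$ and the twisted group algebra $\Q[L]_\epsilon$. Its Lie algebra of Fourier coefficients is
\[
\mf L=V_L[t^{\pm1}]/\operatorname{im}(T+\partial_t),
\]
where $T$ is the translation operator \cite[Ch.~4]{FBZ}. The \emph{level} is the scalar by which $\mathbf c=\mathbf 1\otimes t^{-1}$ acts. Let $\mf L_S\subset\mf L$ be generated by the Heisenberg modes $D(n)$, $D\in\NS(S)$, and the coefficients of $Y(e^{\pm C},z)$ for curves with $K\cdot C=0$.

For a set $\mc C=\{C_i\}$ of $-2$ curves, $a_{ij}=\ab{C_i}{C_j}$ is the Cartan matrix of a Kac-Moody algebra $\mf g$. Its affinization $\hat{\mf t}(\mc C)$ has generators $e_i(n),f_i(n),h_i(n)$, a central element $\mathbf c$, and a derivation $d$ measuring $n$. The relations are
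\begin{equation}\label{eq:MRY}
\begin{gathered}
{}[h_i(m),h_j(n)]=ma_{ij}\delta_{m+n,0}\mathbf c,\qquad
[e_i(m),f_j(n)]=\delta_{ij}\big(h_i(m+n)+m\delta_{m+n,0}\mathbf c\big),\\
[h_i(m),e_j(n)]=a_{ij}e_j(m+n),\qquad [h_i(m),f_j(n)]=-a_{ij}f_j(m+n),\\
[e_i(m),e_i(n)]=[f_i(m),f_i(n)]=0,\\
(\operatorname{ad}e_i(0))^{1-a_{ij}}e_j(n)=(\operatorname{ad}f_i(0))^{1-a_{ij}}f_j(n)=0\quad(i\ne j).
\end{gathered}
\end{equation}
This is the affine algebra $\hat{\mf g}$ in finite type and the toroidal algebra in affine type \cite{MRY}.

\begin{prop}\label{prop:loop}
If $(a_{ij})$ is not positive definite, then no action of $\mf g[t^{\pm1}]\oplus\Q\mathbf c$ on $V_L$ has $Y(e^{C_i},z)$ as the current of $e_i$ for all $i$.
\end{prop}

\begin{proof}
Either two of the curves have intersection number at least 2, or a subset forms a simply laced affine diagram. In the first case let $\beta,\gamma$ be these two curves. In the second let $\beta$ be the extending node and $\gamma$ the highest root of the remaining nodes. Then $\ab\beta\gamma\le-2$, and the currents of the root vectors $e_\beta,e_\gamma$ must act by nonzero multiples of $Y(e^\beta,z)$ and $Y(e^\gamma,w)$. In $\mf g[t^{\pm1}]\oplus\Q\mathbf c$ their commutator is killed by $z-w$. But the operator product has a pole of order $-\ab\beta\gamma\ge2$, with leading coefficient $\pm Y(e^{\beta+\gamma},w)\ne0$.
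\end{proof}

\paragraph{Tautological classes}
Let $\DD$ be the free graded commutative algebra on symbols $x_\nu$ for the K\"unneth components of positive degree of the Chern character of a family on $S$. An element $\phi\in\DD$ assigns $\phi(\E)\in H^*(B)$ to each K-theory class $\E$ on $B\times S$. Let $\VV_\alpha$ be a copy of the graded dual of $\DD$, and $\VV=\bigoplus_\alpha\VV_\alpha$.

\begin{lem}\label{lem:inj}
The natural map $\HH\to\VV$ is injective.
\end{lem}

\begin{proof}
For $r=1$ we have $\mf M_\alpha=S^{[n]}\times\Pic^{c_1}(S)\times B\mathbb G_m$. The components of $c_1(\E)$ generate the cohomology of the last two factors. Those of $\ch(\E)e^{-c_1(\E)}$ generate that of $S^{[n]}$ by \cite{LQW}.

Let $r\ge2$. A given homology class comes from a family $\E$ over a quasi-projective scheme $B$, which we may take affine by Jouanolou's trick. Fix $l>\dim B$ and a very ample $\cO(1)$. Take $m$ so that every $\E_b(m-l)$ is globally generated and every $\E_b(m)$ has no higher cohomology. For each $b$, fix a general union of $2l$ hyperplane sections, avoiding the singularities of $\E_b$.

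A section of $\E_b(m)$ which is zero, or whose cokernel has torsion, vanishes along a curve. It therefore has $l$ distinct zeros on this union. Vanishing at $l$ given points imposes $rl$ conditions, so these sections have codimension at least $(r-1)l>\dim B$. Hence a general section of $\E(m)$ has as cokernel a family $\mc F$ of torsion free sheaves. Scaling the extension class deforms $\E$ to $\cO(-m)\oplus\mc F$. Adding $\cO(-m)$ does not change the $x_\nu$, so the lemma follows by induction on $r$.
\end{proof}

\paragraph{Vertex operators}
Write $e^u$ for a formal line bundle with Chern class $u$, and $e_u(W)=\sum_ic_i(W)u^{\operatorname{rk}W-i}$ for the Euler class of $We^u$. For a K-theory class $\kappa$ of rank zero on $S$, let $\Gamma_\kappa(u):\VV\to\VV((u))$ be the transpose of
\[
\phi(\E)\longmapsto\phi(\E+\kappa e^u)\,e_u(\RHom(\E,\kappa)).
\]
It shifts $\alpha$ by the class of $\kappa$. The definition gives
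\begin{equation}\label{eq:OPE}
\Gamma_\kappa(u)\Gamma_\lambda(v)=(u-v)^{\ab{c_1(\kappa)}{c_1(\lambda)}}:\!\Gamma_\kappa(u)\Gamma_\lambda(v)\!:,\qquad |u|>|v|.
\end{equation}
We also allow $\kappa$ to be a family of torsion sheaves, with coefficients in the cohomology of its base.

For a point $o\in S$ put
\[
X(u)=\Gamma_{\cO_o}(u)=c(u)s(u),\qquad h=X'/X.
\]
Here $c(u)$ is the cap product with $e_u(\E^\vee|_o)$, and $s(u)$ is the translation by $\cO_oe^u$. Letting $o$ vary over $S$ gives a series $X(u)(1+\eta(u)+\cdots)$, where $\eta$ is the component along $H^1(S)$.

Let $R$ be the algebra generated by the coefficients of $c$, $s^{\pm1}$ and $\eta$. These coefficients either cap with components of $\ch(\E)$ along $H^{\le1}(S)$ or translate components along $H^{\ge3}(S)$. So $R$ is supercommutative and commutes with every $\Gamma_\kappa$. We call series with coefficients in $R$ \emph{central}.

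Let $\VV^{(N)}$ be the subspace killed by all monomials of degree greater than $N$ in these cap products. The $\VV^{(N)}$ exhaust $\VV$ and are preserved by $R$ and the $\Gamma_\kappa$. We always work on one of them, and replace $R$ by its image. Then $X$ and $X'$ are units of $R((u))$, and
\begin{equation}\label{eq:level}
\Res X^n\,dX/X=r\delta_{n,0}.
\end{equation}

Write $[\ ]_+$ and $[\ ]_-$ for the parts of a series with nonnegative and negative powers of $u$. Define central series
\[
b_+(u;z)=\exp\sum_{m>0}\frac{z^m}m[X^{-m}]_+,\qquad
b_-(u;z)=c(u)\exp\sum_{m>0}\frac{z^{-m}}m[X^m]_-,
\]
and $b_\pm(u)=b_\pm(u;X(u))$, which converge $u$-adically. For $D\in\NS(S)$ let $\kappa_D$ have rank $0$, first Chern class $D$ and Euler characteristic $0$. Put
\begin{gather*}
y_D=\Gamma_{\kappa_D}\exp\Big(-\frac1{2h}\int_SD\,\eta^2\Big),\qquad
J_D=\ :\!y_D'\,y_{-D}\!:+\frac{K\cdot D}2\,\partial_u\log\frac{b_-}{b_+},\\
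a_n(D)=\Res X^nJ_D\,du,\qquad
\Tr\phi=\sum_{n\in\Z}z^{-n}\Res X^n\phi\,\frac{dX}X.
\end{gather*}
Thus $J_D$ is a Heisenberg field plus a central series, and is linear in $D$. By \eqref{eq:OPE} and \eqref{eq:level},
\begin{equation}\label{eq:heis}
[a_m(D),a_n(D')]=rm\ab D{D'}\delta_{m+n,0}.
\end{equation}

\paragraph{Symbols}
Let $\tau=\exp\sum f_\nu x_\nu$, where $f_\nu$ is a variable of the same parity as $x_\nu$. This is the universal multiplicative class. The \emph{symbol} of an operator $O$ on $\VV_\alpha$ is defined by $O^t\tau=\sigma(O)\tau$. Together with the shift of $\alpha$, it determines $O$.

We compute symbols in an arbitrary truncation $(A,\mf m)$ of $\C[x_\nu,f_\nu]$ by degree, where $f_\nu$ has the degree of $x_\nu$. This is an Artinian local superalgebra, and $\sigma(\Gamma_\kappa(u))$ is a power of $u$ times an element of $1+\mf m[u^{\pm1}]$. In formulas between symbols we omit $\sigma$ on $y_D$ and on central series. In particular $X\equiv u^r$ modulo $\mf m$. For $z\in\C^*$ the equation $X(u)=z$ therefore has exactly $r$ roots $u_1,\dots,u_r\in A^\times$. Put $\Pi(u)=\prod_i(u-u_i)$.

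\begin{lem}\label{lem:cover}
We have $\sigma(\Tr\phi)=\sum_i\sigma(\phi)(u_i)$ and
\begin{equation}\label{eq:WH}
X(u)-z=\Pi(u)\cdot\frac{s(u)}{b_+(u;z)}\cdot\frac{c(u)}{b_-(u;z)}.
\end{equation}
In particular $\Delta=hb_+b_-$ takes the value $\prod_{j\ne i}(u_i-u_j)$ at $u_i$.
\end{lem}

\begin{proof}
The sum over the roots is the integral of $\sigma(\phi)\,dX/2\pi i(X-z)$ over a large circle minus a small one. Expanding on each circle gives the first claim.

Write $X-z=\Pi e^\ell$ with $\ell\in\mf m[u^{\pm1}]$. On the large circle, $\log(1-z/X)=\log(\Pi/c)-\log s+\ell$, and $\log(\Pi/c)$ has only negative powers. So $[\ell]_+=\log(s/b_+)$. On the small circle, $\log(1-X/z)=\log(-\Pi/z)+\ell$, so $[\ell]_-=\log(c/b_-)$. Differentiating \eqref{eq:WH} at $u_i$ gives the last claim.
\end{proof}

\section{Quot schemes on curves}\label{sec:quot}

Fix $C$ and a point $o\in C$, and write $P_k=P_{C,k}(z)$. By Heinloth's theorem \cite{Hei}, the cohomology of each component of $\Coh_r(C)$ is freely generated by the K\"unneth components of positive degree of $\ch(\G)$. Hence $\phi\mapsto p_!\,\phi(\E-\iota_*\cQ)$ is a well defined operator on $\DD$. Its transpose extends $P_{C,k,n}$ from $\HH$ to $\VV$. This extension commutes with $R$, because $\ch(\iota_*\cQ)$ has no component along $H^{\le1}(S)$ and $H^{\ge3}(S)$ restricts to zero on $C$. By \eqref{eq:vdim}, $\sigma(P_k)$ is a Laurent polynomial in $z$, and
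\begin{equation}\label{eq:shape}
\sigma(P_0)\in1+z\mf m[z],\qquad
\sigma(P_r)\in\big((-1)^{r-1}z\big)^{\chi(\G)}\,\tau(-\iota_*\G)\,\big(1+z^{-1}\mf m[z^{-1}]\big).
\end{equation}

\subsection{A relative Vafa-Intriligator formula}

\begin{prop}\label{prop:VI}
For $0\le k\le r$ and $z\in\C^*$,
\begin{equation}\label{eq:VI}
\frac{\sigma(P_k)}{\sigma(P_r)}=\sum_{|I|=r-k}\ \prod_{i\in I}\Big[y_C\big((-1)^{r-1}hb_-^2\big)^{g-1}\Big](u_i)\prod_{\substack{i,j\in I\\ i\ne j}}(u_i-u_j)^{1-g},
\end{equation}
where $I\subset\{1,\dots,r\}$. Moreover
\begin{equation}\label{eq:right}
\sigma(y_D(v)P_r)=y_D(v)\,b_-(v;z)^{C\cdot D}\,\sigma(P_r).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to split families.} Replacing $\E$ by $\E-\iota_*\cQ$ multiplies the symbol $y_D(v)$ by $e_v(\cQ^\vee|_o)^{C\cdot D}$, by Riemann-Roch. So \eqref{eq:right} says that inserting this class multiplies the integral defining $\sigma(P_r)$ by $b_-(v;z)^{C\cdot D}$. Both claims are now identities in $H^*(\Coh_r(C))$.

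It suffices to prove them for the equivariant families
\[
\G=\bigoplus_{i=1}^rL_ie^{t_i}\oplus\bigoplus_{j=1}^l\cO_{o_j}e^{t'_j},\qquad (o_1,\dots,o_l)\in C^l,
\]
with fixed line bundles $L_i$. Indeed, up to a triangular change the free generators pull back to the power sums $\sum_j\gamma_j(t'_j)^n$, $\gamma\in H^*(C)$. These are independent in any given range of degrees for large $l$.

Let $\varepsilon_j$ be the point class of the $j$th factor of $C^l$, so that $\varepsilon_j^2=0$. Then
\[
c(u)=\prod_i(u-t_i)\prod_j\Big(1-\frac{\varepsilon_j}{u-t'_j}\Big).
\]
Regard $t,t'$ as complex numbers. By \eqref{eq:WH}, the factor $U=c/b_-$ is characterized as follows: $\log U$ is the sum of the polar parts of the nilpotent rational function $\log((X-z)/\Pi)$. With this description, both sides of each identity are regular wherever $z\neq0$ and the roots of $\prod(u-t_i)=z$ are distinct and differ from the $t'_j$. This set is connected and contains the points with $t=t'=0$. So we may assume that the weights are distinct and $z$ is small.

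\emph{Step 2: the Jacobian.} Let $\mc L$ be the Poincar\'e bundle of Euler characteristic $n$, trivial along $o$. Write $c_1(\mc L)=(\deg\mc L)[o]+\gamma$, with $\gamma^2=-2\theta[o]$. Then
\[
\ch(\iota_*\mc L)=\ch(\kappa_C)+(n-\theta)[o]+\iota_*\gamma.
\]
The logarithm of $\sigma(\Gamma_\kappa(u))$ is linear in $\ch(\kappa)$, and multiplication by $\theta$ acts on it as $\theta\partial_u$. Hence
\[
\sigma(\Gamma_{\iota_*\mc L})=\sigma(\Gamma_{\kappa_C})\,X^n\exp\int_C\Big(\eta\gamma+\frac h2\gamma^2\Big).
\]
Completing the square and using $\int\theta^g=g!$, we get
\begin{equation}\label{eq:jac}
\int_{\Pic}\sigma(\Gamma_{\iota_*\mc L}(u))=(-h)^gX^ny_C.
\end{equation}

\emph{Step 3: localization.} We apply virtual localization \cite{GP} to the integrand $\tau(-\iota_*\G)\tau(\iota_*\K)$. A fixed subsheaf $\K$ is a sum of line bundles $\K_i\subset L_i$, for $i$ in a set $I$ of size $r-k$, and of sheaves $\K'_j=\cO_{o_j}^{\oplus\delta_j}$ with $\delta_j\in\{0,1\}$. Put $n_i=\chi(\K_i)$. The virtual normal bundle is the moving part of $\RHom(\K,\G)-\RHom(\K,\K)$. For classes $\mc A,\mc B$ on $C$ of different weights, Serre duality gives
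\begin{equation}\label{eq:serre}
e(\RHom(\mc A,\mc B))\,e(\RHom(\mc B,\mc A))=(-1)^{\chi(\mc A,\mc B)}\,e(\mc A^\vee\otimes\mc B|_o)^{2-2g}.
\end{equation}
So the pairs of summands of $\K$ contribute as follows.
\begin{itemize}
\item A pair $\K_i,\K_{i'}$ gives $(-1)^{n_i+n_{i'}}\big((v_i-v_{i'})(v_{i'}-v_i)\big)^{1-g}$, where $v_i=c_1(\K_i|_o)$.
\item A pair $\K_i,\K'_j$ gives $(-1)^{\delta_j}\big(1-\delta_j\varepsilon_j/(v_i-t'_j)\big)^{2-2g}$.
\item A pair $\K'_j,\K'_{j'}$ gives a polynomial in $\delta_j\varepsilon_j$ and $\delta_{j'}\varepsilon_{j'}$ which does not depend on $I$.
\end{itemize}

\emph{Step 4: the torsion summands.} Collect the signs above, the power of $(-1)^{k-1}z$, the factor $\tau(\iota_*\K_j')$ and the moving part of $\RHom(\K'_j,\G)$. This gives $\K'_j$ a weight $w_j^{\delta_j}$. The first two signs multiply to $(-1)^{r-1}$, so $w_j$ does not depend on $I$ or $k$. Restricting to $o_j=o$ gives $\varepsilon_jw_j=-\varepsilon_jX_j(t'_j)/z$, where $X=X_j\cdot(1-\varepsilon_j/(u-t'_j))$.

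The remaining factors depend only on the products $\delta_j\varepsilon_j$, and are affine in each. Summing over the $\delta_j$ therefore multiplies by $\prod(1+w_j)$ and replaces $\delta_j\varepsilon_j$ by
\[
\nu_j=\frac{w_j\varepsilon_j}{1+w_j}=\frac{X_j(t'_j)\,\varepsilon_j}{X_j(t'_j)-z}.
\]
The polar part of $\log(X-z)$ at $t'_j$ is exactly $-\nu_j/(u-t'_j)$. Hence $\prod_j(1-\nu_j/(u-t'_j))=U(u)$.

For $I=\emptyset$ this shows that an insertion of $e_v(\cQ^\vee|_o)$ is replaced by $c/U=b_-(v;z)$, proving \eqref{eq:right}. For general $I$ the sum over the $\delta_j$, together with the factors depending only on $\G$, equals
\begin{equation}\label{eq:torsion}
(-1)^{|I|\chi(\G)}\,\sigma(P_r)\prod_{i\in I}U(v_i)^{2-2g}.
\end{equation}

\emph{Step 5: the line bundles.} The subsheaves $\K_i\subset L_i$ form the virtual projective bundle of $\RHom(\mc L,L_i)$ over the Picard variety. The integral of a class $\phi(v_i)$ over it is
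\[
-\Res_{u=t_i}\int_{\Pic}\frac{\phi(u)\,du}{e(\RHom(\mc Le^u,L_ie^{t_i}))},
\]
for every $n_i$. The denominator combines with the moving part of $\RHom(\K_i,\G)$ to give $e(\RHom(\mc Le^u,\G))$. Apply \eqref{eq:serre} to $\G$ and $\mc Le^u$, where the sign is $(-1)^{\deg\G+rn_i}$, and then apply \eqref{eq:jac}. The signs depending on $n_i$ cancel, since $(k-1)+r+(r-k-1)$ is even. Thus the $i$th summand contributes the operation
\[
\phi\longmapsto-(-1)^{\deg\G}\sum_{n\le n_0}\Res_{u=t_i}(X/z)^n(-h)^g\,y_C\,c^{2g-2}\phi\,du,\qquad n_0\gg0,
\]
where $\phi$ denotes the remaining factors.

For small $z$ the geometric series converges on a fixed circle around $t_i$, to $(X/z)^{n_0}/(1-z/X)$. The only pole inside is then the root $u_i$. The result is the value at $u_i$ of $(-1)^{\deg\G+g-1}y_Ch^{g-1}c^{2g-2}\phi$. Combining this with \eqref{eq:torsion} and $\chi(\G)=\deg\G+r(1-g)$ gives \eqref{eq:VI}.
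\end{proof}

\subsection{Hecke operators as vertex operators}

\begin{thm}\label{thm:vertex}
On $\VV$, and hence on $\HH$, we have
\begin{gather}
E_C(z)=\Tr\big(y_C\,h^{g-1}b_-^{K\cdot C}\big),\qquad
F_C(z)=\Tr\big(y_{-C}\,h^{g-1}b_+^{K\cdot C}\big),\label{eq:trace}\\
P_0=\exp\Big(\sum_{n>0}\frac{a_{-n}(C)}nz^n\Big),\qquad
P_r=\exp\Big(\sum_{n>0}\frac{a_n(C)}nz^{-n}\Big)T_C\,\big((-1)^{r-1}z\big)^{\chi(\G)}.\label{eq:exp}
\end{gather}
\end{thm}

\begin{proof}
Recall that $2g-2=K\cdot C+C^2$. By \eqref{eq:right} and Lemma \ref{lem:cover}, the symbol of $\Tr(y_Ch^{g-1}b_-^{K\cdot C})P_r$ is $\sigma(P_r)\sum_i[y_C(hb_-^2)^{g-1}](u_i)$. Comparison with \eqref{eq:VI} for $k=r-1$ gives the formula for $E_C$.

Put $\rho=b_-/b_+$. From \eqref{eq:VI} and $\Delta=hb_+b_-$ we get
\begin{equation}\label{eq:ratios}
\frac{\sigma(P_0)}{\sigma(P_r)}=\pm\prod_i[y_C\,\rho^{g-1}](u_i),\qquad
\frac{\sigma(P_1)}{\sigma(P_0)}=\sum_i\big[y_{-C}(hb_+^2)^{g-1}\big](u_i).
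\end{equation}
A unit of $A[z^{\pm1}]$ factors uniquely as an element of $1+z\mf m[z]$ times an element of $z^\Z A[z^{-1}]^\times$. By \eqref{eq:shape}, $\sigma(P_0)$ is the first factor of the first ratio.

Replace $\E$ by $\E-\kappa_Ce^v$, with $v$ nilpotent. This fixes central symbols and multiplies $y_C(u)$ by $(u-v)^{C^2}$. So it multiplies the first ratio by $\pm\Pi(v)^{C^2}$. By \eqref{eq:WH},
\[
\Pi(v)=b_+(v;z)\cdot\frac{-z}{s(v)}\exp\Big(-\sum_{m>0}\frac{z^{-m}}m[X^m]_+(v)\Big),
\]
whose first factor is $b_+(v;z)$. Therefore $\sigma(P_0\,y_{-C}(v))=\sigma(P_0)\,y_{-C}(v)\,b_+(v;z)^{C^2}$. Comparison with the second ratio gives the formula for $F_C$.

It remains to prove \eqref{eq:exp}. Call its right hand sides $\tilde P_0$ and $\tilde P_r$. Their symbols also satisfy \eqref{eq:shape}. By uniqueness of the factorization it suffices to compare the coefficients of $z^{-N}$, $N\ne0$, in $z\partial_z\log$ of $\sigma(P_0)/\sigma(P_r)$ and of $\sigma(\tilde P_0)/\sigma(\tilde P_r)$. For the first, \eqref{eq:ratios} gives
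\begin{equation}\label{eq:coef1}
\sigma(a_N(C))+\tfrac12C^2\Res X^Nd\log\rho.
\end{equation}

Put $\beta_{m,n}=\Res X^nd[X^m]_+$. Since $\beta_{m,n}-\beta_{n,m}=\Res X^ndX^m$, it is symmetric when $m+n\ne0$. By \eqref{eq:OPE} the Wick contraction of $a_m(C)a_n(C)$ is $-C^2\beta_{m,n}$. Composing on the right with $T_C$ multiplies the symbol $y_C$ by $c^{C^2}$. So by Wick's theorem the second coefficient is
\begin{equation}\label{eq:coef2}
\sigma(a_N(C))+\tfrac12C^2\Big((1+\operatorname{sgn}N)\Res X^Nd\log c-\sum_{\substack{m+n=N\\ mn>0}}\operatorname{sgn}(m)\frac N{mn}\beta_{m,n}\Big).
\end{equation}

Now expand $\log\rho$ in \eqref{eq:coef1} using the definition of $b_\pm$. For $n=N-m\ne0$, integration by parts gives $\Res X^Nd(X^{-m}\phi)=\frac Nn\Res X^nd\phi$. So the term of $\log\rho$ containing $[X^m]_\pm$ contributes $-\operatorname{sgn}(m)\frac N{mn}\beta_{m,n}$. The term with $m=N$ contributes $\operatorname{sgn}(N)\Res X^Nd\log c$, and $\log c$ contributes $\Res X^Nd\log c$. The terms with $mn<0$ cancel in pairs. Thus \eqref{eq:coef1} equals \eqref{eq:coef2}.
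\end{proof}

\begin{cor}\label{cor:local}
Let $\Phi(z)$ and $\Phi'(w)$ be among the series $E_C,F_C$, for any curves, and suppose they change $c_1$ by $D$ and $D'$. Then
\[
(z-w)^{\max(0,D\cdot D')}\big(\Phi(z)\Phi'(w)-(-1)^{D\cdot D'}\Phi'(w)\Phi(z)\big)=0.
\]
\end{cor}

\begin{proof}
Multiplication by $z-w$ inserts $X(u)-X(v)$ into the residues in \eqref{eq:trace}. This is divisible by $u-v$, so \eqref{eq:OPE} applies.
\end{proof}

\section{Construction of the action}\label{sec:action}

\subsection{Fourier coefficients at level $r$}

\begin{prop}\label{prop:modes}
The Lie algebra $\mf L$ acts on $\VV$ with $\mathbf c=r$ and $D(n)=a_n(D)$. For $K\cdot C=0$, the series $z^{1-g}Y(e^C,z)$ and $z^{1-g}Y(e^{-C},z)$ act by $E_C(z)\epsilon_C$ and $F_C(z)\epsilon_C$.
\end{prop}

\begin{proof}
Consider the fields $J_D(u)$ for $D\in\NS(S)$, and $y_D(u)\epsilon_D$ for $D\in L$. Central factors do not affect \eqref{eq:OPE}, and $y_D'=\ :\!J_Dy_D\!:$ for $D\in L$. So their normally ordered products make each $\VV^{(N)}$ a $V_L$-module in the usual way, and this structure commutes with $R$. Denote its fields by $Y_\VV(a,u)$. For $a,b\in V_L\otimes R((u))$ with even coefficients, the commutator formula says that the bracket of $\Res Y_\VV(a(u),u)du$ and $\Res Y_\VV(b(u),u)du$ is the operator attached to
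\[
\Res_\xi Y(a(u+\xi),\xi)\,b(u)\,d\xi.
\]

We change coordinate from $u$ to $X$. Put $\varphi_u(\xi)=X(u+\xi)-X(u)$, a coordinate change over $R((u))$ because $X'$ is a unit. Let $\mathsf R_u$ be its action on $V_L\otimes R((u))$ through the Virasoro operators. Huang's formula \cite[Lemma 6.5.6]{FBZ} states that
\begin{equation}\label{eq:huang}
Y(\mathsf R_{u+\xi}a,\xi)\,\mathsf R_ub=\mathsf R_u\,Y(a,\varphi_u(\xi))\,b,
\end{equation}
and $\mathsf R_ua=(X')^{-w}a$ for a primary vector of weight $w$. Let $a\otimes f(t)$ act by
\[
\Res Y_\VV(\mathsf R_ua,u)\,f(X)\,dX.
\]
The term linear in $\xi$ of \eqref{eq:huang} with $b=\mathbf 1$ is $(T+\partial_u)\mathsf R_ua=X'\mathsf R_uTa$. So the image of $T+\partial_t$ acts by residues of derivatives, hence by zero. Substituting \eqref{eq:huang} into the commutator formula and taking $\varphi_u(\xi)$ as the variable of integration shows that brackets are preserved.

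The level is $r$ by \eqref{eq:level}. The vectors $D(-1)\mathbf 1$ and $e^{\pm C}$ are primary of weights $1$ and $1-g$. So $D(n)$ acts by $a_n(D)$, and $e^{\pm C}\otimes t^{n-g}$ acts by $\Res X^nh^gy_{\pm C}\,\epsilon_C\,du$. Now use \eqref{eq:trace}.
\end{proof}

In particular \eqref{eq:MRY} holds on $\HH$, with $\mathbf c=r$, $d=\chi$ and
\begin{equation}\label{eq:gens}
e_i(n)=E_{C_i,n}\epsilon_{C_i},\qquad f_i(n)=\epsilon_{C_i}F_{C_i,n},\qquad h_i(n)=a_n(C_i).
\end{equation}
Here $a_0(C_i)=\ab{C_i}{c_1}$.

\paragraph{Open substacks}
Let $\mf U\subset\mf M$ be open and closed along the curves under consideration. Let $\mathsf H$ denote $H_*(\mf U)$. If each $\mf U_\alpha$ is a $\mathbb G_m$-gerbe over a quasi-projective scheme $U_\alpha$, we also let $\mathsf H$ denote the sum of the homology, Borel-Moore homology or Chow groups of the $U_\alpha$. The $P_{C,k}$ act on $\mathsf H$, and we define $a_n(C)$ for $n\ne0$ by \eqref{eq:exp}.

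Tautological classes need not detect the elements of $\mathsf H$. We therefore prove the relations as identities of cycles, valid for every family of sheaves. This suffices, since every class on $\mf U$ comes from a family, and every class on $U_\alpha$ is a direct image from a Brauer-Severi scheme carrying a universal sheaf.

\subsection{Two distinct curves}

\begin{prop}\label{prop:exchange}
Let $C\ne C'$ be smooth curves, $m=C\cdot C'$, and $k\ge k'$. On $\mathsf H$,
\[
P_{C,k}(z)P_{C',k'}(w)=\Big((-1)^{k-k'}\frac wz\Big)^{k'm}\Big(1-\frac wz\Big)^{(k-k')m}P_{C',k'}(w)P_{C,k}(z).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the Hall product.} For a family $\E$ over $B$, the derived scheme of torsion quotients $\E\to\cQ$ is quasi-smooth over $B\times\Coh(S)$, since $\Ext^2(\E,\cQ)=0$. So every cycle on the stack of torsion sheaves defines an operator. The fundamental class of the stack of sheaves on $C$ with invariants $(k,n)$ gives $P_{C,k,n}$.

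By functoriality and base change for virtual pullbacks \cite{Khan}, composition corresponds to the Hall product, as in \cite{DPS}. Thus $P_{C,k,n}P_{C',k',n'}$ is given by the virtual class of the stack $Y_{n,n'}$ of extensions
\[
0\to\cQ_1\to\cQ\to\cQ_2\to0,
\]
with $\cQ_1$ on $C$ and $\cQ_2$ on $C'$. The opposite product is given by the stack $Y'_{n,n'}$ of extensions in the opposite order. The two have the same virtual dimension. Both map properly to the stack $\mf C$ of sheaves on $D=C\cup C'$ with generic ranks $k,k'$.

\emph{Step 2: a dense open substack.} Put $N=k-k'$. Let $\mf C^\circ$ consist of the sheaves isomorphic to $\cO_D^{k'}\oplus\cO_C^N$ near each point of $C\cap C'$. This module is rigid, since the local groups $\Ext^1_D(\cO_C,\cO_D)$ and $\Ext^1_D(\cO_C,\cO_C)$ vanish. So $\mf C^\circ$ is open, and its families are locally trivial near $C\cap C'$.

We claim that $\mf C^\circ$ is dense. Deformations of finitely many completed stalks of $\cQ$ extend to $\cQ$, because $H^2(\mc Hom(\cQ,\cQ))=H^1(\mc Ext^1(\cQ,\cQ))=0$. So the claim is local at a point of $C\cap C'$.

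Write $\cQ=\cO_D^a/\K$ there. The module $\K$ is pure, so it is an extension of $\cO_C^{a-k}$ by $\cO_{C'}^{a-k'}$, classified by a matrix over $\cO_{C\cap C'}$. Deforming the matrix to one of maximal rank deforms $\K$ to $\cO_D^{a-k}\oplus\cO_{C'}^N$. As $D$ is Gorenstein, $\Ext^1_D(\K,\cO_D)=0$, so the inclusion into $\cO_D^a$ deforms as well. A general map $\cO_D^{a-k}\oplus\cO_{C'}^N\to\cO_D^a$ is injective with cokernel $\cO_D^{k'}\oplus\cO_C^N$. This proves the claim.

\emph{Step 3: multiplicities.} Let $x,x'$ be local equations of $C,C'$. A point of $Y'$ over $\cQ$ is a subsheaf between $x\cQ$ and $\ker x'$. On $\mf C^\circ$ these coincide, so $\bigsqcup Y'_{n,n'}\to\mf C$ is an isomorphism there. The subsheaf and quotient are then locally free on their curves near $C\cap C'$, so their $\Ext^2$ vanishes and $Y'$ is smooth of the expected dimension. By Step 2 this is the dimension of $\mf C$. Hence both products are top-dimensional cycles on $\mf C$, and are determined over $\mf C^\circ$.

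A point of $Y$ over $\cQ\in\mf C^\circ$ is a subsheaf between $x'\cQ$ and $\ker x$. Equivalently, it is a quotient of $\cO_{C\cap C'}^N$, of some length $j$. So $Y$ is locally trivial over $\mf C^\circ$, with fiber $\Quot_j(\cO_{C\cap C'}^N)$. Its virtual tangent bundle is
\[
-\RHom_C(\cQ_1,\cQ_1)-\RHom_{C'}(\cQ_2,\cQ_2)-\RHom_S(\cQ_2,\cQ_1).
\]
On the fiber, Riemann-Roch shows that this has the Chern classes of $k(\mc T-\mc T^\vee)-k'(\mc T-\mc T^\vee)$, where $\mc T$ is the tautological bundle of rank $j$. A virtual class depends only on the underlying scheme and the Chern classes of the virtual tangent bundle \cite{Sie}. So for our fixed pair of curves the multiplicity $\mu_j$ depends only on $j$ and $N$. Since $x\cQ\cong(\cQ/\ker x)(-C)$, we obtain
\[
P_{C,k,n}P_{C',k',n'}=\sum_j\mu_j\,P_{C',k',n'-j-k'm}P_{C,k,n+j+k'm}.
\]

It remains to show that $\sum_j\mu_j((-1)^Nw/z)^j=(1-w/z)^{Nm}$. This is clear for $N=0$. Otherwise we may compute on $\HH$ with $k'=0$ and $k=r=N$. There both operators are invertible, and the identity follows from \eqref{eq:exp} and \eqref{eq:heis}.
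\end{proof}

\subsection{A single $-2$ curve}

\paragraph{Quiver varieties}
Let $\bar W=T^*\mathbb P^1\cup\ell_\infty$ be the orbifold compactification, with zero section $C$. Let $M$ be a moduli space of torsion free sheaves on $\bar W$ framed along $\ell_\infty$. We use three known facts.
\begin{enumerate}[(a)]
\item $M$ is a smooth quiver variety of type $\tilde A_1$, and each sheaf is the cohomology of a monad built from its quiver representation \cite{Nak07}. From the monad, the tautological bundles have classes $-\RHom(\mc R,\E)$ for line bundles $\mc R$ on $\bar W$.
\item The map $\pi:M\to M_0$ to the affine quiver variety is projective and semismall onto its image, and $M$ is homotopy equivalent to $\pi^{-1}(0)$ \cite{Nak98,Nak09}. Adding simple representations at the vertices, we use the same $M_0$ for all spaces with the same framing.
\item The Chern classes of the tautological bundles generate $H^*(M)$ \cite{MN}.
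\end{enumerate}

Away from $C$ the monad is the equivariant ADHM monad on $\C^2\setminus0$, and a Jordan-H\"older filtration of the representation filters it. The framed factor gives a vector bundle, which determines that factor. The factors of dimension $(1,1)$ give skyscraper sheaves, and the vertex representations give exact complexes. So $\pi(\E)$ records precisely the framed bundle $\E^{\vee\vee}$ and the cycle of $\E^{\vee\vee}/\E$, both on $\bar W\setminus C$.

Call $\E'$ a \emph{modification} of $\E$ if $\E(-mC)\subset\E'\subset\E(mC)$ for some $m$. Reflexive modules on the germ $\C^2/{\pm1}$ are sums of modules of rank one. Hence near $C$ every torsion free sheaf is a modification of some $\cO^{w_0}\oplus\cO(1)^{w_1}$. The modifications of this bundle form the central fibers $\pi^{-1}(0)$ for the corresponding framing. It follows that every fiber of $\pi$ is homeomorphic to the product of such a central fiber with punctual Quot schemes at points off $C$.

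\paragraph{Relations as cycles}
Now let $C$ be a $-2$ curve in $S$, and take a relation in \eqref{eq:MRY} involving only $C$. It asserts the vanishing of a linear combination of words in the $P_{C,k,n}$ and $T_C^{\pm1}$. Up to a common sign, the coefficients depend only on $r$ and $c_1\cdot C$.

For a family $\E$ over a scheme $B$ of finite type, each word gives an iterated Quot scheme, and only finitely many of these are nonempty. For large $m$ they all map to the scheme $Z_m(\E)$ of sheaves between $\E(-mC)$ and $\E(mC)$. So the relation defines a bivariant class $\xi(\E)$ for the map $Z_m(\E)\to B$. By \eqref{eq:vdim}, each word changes the homological degree by the change in $-\chi(\E,\E)$.

\begin{prop}\label{prop:single}
We have $\xi(\E)=0$. Hence the relation holds on $\mathsf H$.
\end{prop}

\begin{proof}
\emph{Step 1: fibers of $\pi$.} Extend $\cO^{w_0}\oplus\cO(1)^{w_1}$ to the Hirzebruch surface $\mathbb F_2\supset T^*\mathbb P^1$. A central fiber then parametrizes sheaves on $\mathbb F_2$, which are constant away from $C$. By (a), (b) and (c), its cohomology is generated by their tautological classes. So its homology injects into the space $\VV$ of $\mathbb F_2$, and the relation holds on it by Proposition \ref{prop:modes}. Modifications along $C$ do not affect the punctual factors. So the relation holds on the homology of every fiber of $\pi$.

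\emph{Step 2: the universal family on $M$.} Let $M'$ be the moduli space containing the modified sheaves. The relevant part of $Z_m$ maps properly and injectively to $M\times_{M_0}M'$. By semismallness this has dimension at most $\frac12(\dim M+\dim M')$, which is the dimension of $\xi$. So $\xi$ is a top-dimensional cycle. Such cycles are the same as morphisms
\[
\pi_*\Q[\dim M]\to\pi'_*\Q[\dim M']
\]
of semisimple perverse sheaves, and the induced maps on costalks are the convolution maps on the homology of the fibers \cite[\S\S8.6, 8.9]{CG}. These vanish by Step 1. The image of the morphism is a direct summand with zero costalks, so $\xi=0$.

\emph{Step 3: any family.} A neighborhood of $C$ in $S$ is biholomorphic to one in $\bar W$. Fix the finitely many words and the integer $m$ needed for $\E$. Their classes depend only on the restriction of the family to the thickened curve $2mC$.

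Each $\E_b$ is isomorphic near $C$ to a sheaf $\mc F$ in some $M$. The restriction map $M\to\Coh(2mC)$ is smooth. Indeed, $M$ is smooth, and the cokernel of the differential
\[
\Ext^1(\mc F,\mc F(-\ell_\infty))\to\Ext^1(\mc F,\mc F|_{2mC})
\]
embeds in $\Ext^2(\mc F,\mc F(-\ell_\infty-2mC))$. This group is dual to $\Hom(\mc F,\mc F(2mC-2\ell_\infty))$. Such a homomorphism vanishes to all orders along $\ell_\infty$ because of the framing, so it is zero.

Any further words needed for $M$ are empty over $\mc F$, and hence over a neighborhood of $\mc F$. The images of these neighborhoods cover a smooth open substack of $\Coh(2mC)$ containing the image of $B$. By Step 2, over this substack our class is a top-dimensional cycle which vanishes on a smooth cover. So it is zero, and so is its pullback $\xi(\E)$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $S$ be a smooth projective surface and $r\ge1$.
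\begin{enumerate}[(i)]
\item The Lie algebra $\mf L_S$ acts on $\HH$ at level $r$, with generators acting by the Hecke operators of Proposition \ref{prop:modes}.
\item Let $\mc C$ be any set of $-2$ curves, and let $\mf U\subset\mf M$ be open and closed along each of them. Then \eqref{eq:gens} defines an integrable level $r$ action of $\hat{\mf t}(\mc C)$ on each of the groups $\mathsf H$.
\item For $r=1$ the operators descend to the homology of the spaces $S^{[n]}\times\Pic^{c_1}(S)$. There the $a_n(D)$, $n\ne0$, are Nakajima's operators up to sign, and for every smooth curve $E_C$ and $F_C$ are the Frenkel-Kac vertex operators up to a power of $z$ and the cocycle.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Smooth curves span $\NS(S)_\Q$. So by Theorem \ref{thm:vertex} the generators of $\mf L_S$ preserve the subspace $\HH\subset\VV$ of Lemma \ref{lem:inj}. Apply Proposition \ref{prop:modes}.

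(ii) The relations involving one curve hold by Proposition \ref{prop:single}. Let $C\ne C'$ and $m=C\cdot C'$, and write $P_k=P_{C,k}(z)$ and $P'_k=P_{C',k}(w)$. Proposition \ref{prop:exchange} computes the conjugates of $P_k$ by $P'_0$ and by $P'_r$. Conjugation by $T_{C'}$ multiplies $P_k$ by a monomial. Taking logarithms, we find for $n>0$
\[
[a_{-n}(C'),P_k]=km\,z^{-n}P_k,\qquad [a_n(C'),P_k]=-(r-k)m\,z^nP_k.
\]
With \eqref{eq:EF} and \eqref{eq:exp}, these give all the relations between $a_n(C')$ and the generators of $C$.

Next put $\lambda=(1-w/z)^m$ and $\zeta=(w/z)^m$, and let $E=P_{r-1}P_r^{-1}$ and $F'=(P'_0)^{-1}P'_1$. Applied to a class, each product below lies in $\mathsf H((z))((w))$, where $\lambda$ is invertible. For $P'_1P_{r-1}$ this holds because the intermediate sheaf contains $\E(-C)$, which bounds the Euler characteristics of its quotients on $C'$ from below. Proposition \ref{prop:exchange} gives $P'_0E=\lambda EP'_0$ and
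\[
P'_1P_r=(-1)^{(r-1)m}\zeta^{-1}\lambda^{1-r}P_rP'_1,\qquad
P'_1P_{r-1}=(-1)^{rm}\zeta^{-1}\lambda^{2-r}P_{r-1}P'_1.
\]
For $r=1$ the last identity is the proposition with the curves interchanged. Therefore
\[
P'_0\,EF'\,P_r=\lambda EP'_1P_r=(-1)^mP'_1P_{r-1}=(-1)^mP'_0\,F'E\,P_r.
\]
So $EF'=(-1)^mF'E$. The cocycle removes the sign, giving $[e_i(n),f_j(n')]=0$ for $i\ne j$.

Applying $e_i(n)$ or $f_i(n)$ a total of $l$ times changes $-\chi(\E,\E)$, and hence the degree, by $-2l^2+O(l)$. So these operators are locally nilpotent. In particular $\mathsf H$ is a direct sum of finite dimensional modules for the $\mf{sl}_2$ generated by $e_i(0)$ and $f_i(0)$. The operator $(\operatorname{ad}e_i(0))^{1-a_{ij}}e_j(n)$ commutes with $f_i(0)$ and has positive weight. Its component between any two finite dimensional summands must therefore vanish. The other Serre relation is proven in the same way.

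(iii) The operator $P_{C,0,l}$ is a cycle of dimension $2n+l$ on the locus of pairs $Z\subset Z'$ in $S^{[n]}\times S^{[n+l]}$ which agree off $C$. The same holds for products of Nakajima's creation operators along $C$. Punctual Hilbert schemes of length $a$ have dimension $a-1$, so the part of this locus where $Z$ meets $C$ has smaller dimension.

On the rest of the locus, $P_{C,0,l}$ adds a divisor of degree $l$ on $C$. The classes of the symmetric powers of $C$ have generating series $\exp\sum_n(-1)^{n-1}\mf q_n(C)z^n/n$, where $\mf q_n$ is the creation operator \cite[Ch.~9]{Nak99}. So $a_{-n}(C)=-\mf q_n(C)$. The correspondences in $P_{C,1}$ are the transposes of these, composed with $T_C$, so $a_n(C)=(-1)^{n-1}\mf q_n(C)^t$. Substituting \eqref{eq:exp} into \eqref{eq:EF} now gives the Frenkel-Kac formula.
\end{proof}

\begin{cor}\label{cor:stable}
Let $S$ be the minimal resolution of a projective surface with rational double points, and $H$ the pullback of an ample divisor. Let $C_1,\dots,C_l$ be the curves over one double point, with simple Lie algebra $\mf g$. Fix $D$ with $\gcd(r,D\cdot H)=1$, and let $M_H(c_1,\chi)$ be the moduli space of $\mu_H$-stable sheaves of rank $r$. Then
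\[
\bigoplus_{c_1\in D+\sum\Z C_i}\ \bigoplus_{\chi\in\Z}H_*(M_H(c_1,\chi))
\]
is a direct sum of integrable highest weight $\hat{\mf g}$-modules of level $r$. The action preserves the difference between the homological degree and the expected complex dimension.
\end{cor}

\begin{proof}
The walls for fixed Chern classes are locally finite in the positive cone \cite[\S4.C]{HL}. By coprimality, $M_H(c_1,\chi)$ is therefore the projective Gieseker moduli space for an ample class near $H$. Since $H\cdot C_i=0$, stability is closed along the $C_i$, and Theorem \ref{thm:main}(ii) applies. By the Bogomolov inequality, $\chi$ is bounded above and only finitely many $c_1$ occur for each $\chi$. So the module is integrable and lies in category $\mc O$, and it is completely reducible by \cite[Thm.~10.7]{Kac}.
\end{proof}

The remaining hypotheses of Theorem \ref{thm:main} cannot simply be omitted.

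\begin{eg}\label{eg:K}
Let $C$ be a rational curve with $C^2=-1$. By \eqref{eq:trace} and \eqref{eq:OPE}, the anticommutator of $E_{C,m}$ and $F_{C,n}$ is the coefficient of $z^{-m-n}$ in $\Tr\Delta^{-1}$. Its symbol is $\sum_i1/\Pi'(u_i)$, which is $1$ for $r=1$ and $0$ for $r\ge2$. So in higher rank the lattice relations fail when $K\cdot C\ne0$ is allowed.
\end{eg}

\begin{eg}\label{eg:H}
Let $S=\mathbb F_2$, with $-2$ curve $C$ and fiber $f$, and let $H=C+Nf$ with $N\gg0$. The kernel of the evaluation map $\cO^2\to\cO_f(1)$ has $(c_1,\chi)=(-f,0)$. It has slope $-1/2$ and no sections, so it is $\mu_H$-stable. There is no stable sheaf of rank 2 with invariants $(-f-C,0)$, since it would be semistable of odd degree on the generic fiber \cite[Thm.~5.3.2]{HL}. Thus in this $\mf{sl}_2$-string the weight $1$ occurs and the weight $-1$ does not, and no integrable action with these weights exists.
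\end{eg}

\paragraph{Further questions}
For a single curve other than a $-2$ curve, the relations among $E_C$ and $F_C$ are proven here on $\HH$, and so on the tautological cohomology of any open substack closed along $C$. We have not proven them on the full homology of such a substack. That would require a substitute for the semismall map in Proposition \ref{prop:single}. The $q$-deformation proposed in \cite{DeH} is also not addressed here. A natural first step would be a K-theoretic version of Proposition \ref{prop:VI}.

\end{document}
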